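\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbf Z}}
\def\C{{\mathcal C}}
\def\A{{\mathcal A}}
\def\T{{\mathcal T}}
\def\ra{\rightarrow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{When does a chain complex build its homology?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over any commutative ring, if $X$ is a bounded below chain complex and $H_iX$ is finitely generated for $i\leq k$, then $\Sigma^kH_kX$ is $X$-cellular. Kiessling proved this for finite complexes over Noetherian rings. We also determine the Noetherian rings over which the conclusion holds for all unbounded complexes with finitely generated homology modules. Its acyclic version holds exactly when the Krull dimension is finite.
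\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering the homology of a chain complex from the complex itself, in the derived category $D(R)$ of a commutative ring $R$. A complex $Y$ is \emph{$X$-cellular}, written $Y\gg X$, if it can be obtained from $X$ by direct sums and cones. It is \emph{$X$-acyclic}, written $Y>X$, if it can be obtained by direct sums, cones and extensions. Desuspension is not allowed in either case. The main theorem of Kiessling's paper \cite[Theorem 7.2]{Kie} says that
\[
\Sigma^kH_kX\gg X \tag{$*$}
\]
when $R$ is Noetherian and $X$ is finite, meaning that $\oplus_iH_iX$ is finitely generated.

Our first goal is to remove the hypothesis on the ring. We prove (see Theorem \ref{theorem:main}) that $(*)$ holds over every commutative ring, provided that $X$ is bounded below and $H_iX$ is finitely generated for $i\leq k$. These modules need not be finitely presented, and nothing is asked of the homology above degree $k$. Finite generation can be dropped neither in degree $k$ nor below it (see Example \ref{example:sharp}).

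Over a general ring, supports no longer control the relation $>$, and hereditary torsion classes take their place. We show that the acyclic classes generated by finite complexes correspond bijectively to increasing sequences of hereditary torsion classes (see Corollary \ref{cor:classification}). We also give a necessary and sufficient condition for $Y\gg X$ in terms of the part of the homology of $Y$ that is reached by maps from $X$ (see Corollaries \ref{cor:criterion} and \ref{cor:criterion2}).

Our second goal is to remove the lower bound. Let $R$ be Noetherian and let $X$ range over all complexes with finitely generated homology in each degree. The answer now depends on the ring, and the two relations behave differently. The relation $\Sigma^kH_kX>X$ holds for all such $X$ if and only if $R$ has finite Krull dimension (see Theorem \ref{theorem:acyclic}). The relation $(*)$ holds for all such $X$ if and only if $R$ satisfies a uniform annihilation condition on Ext modules (see Theorem \ref{theorem:cellular}). For a ring with a dualizing complex, such as a finitely generated algebra over a field, this condition says that $R_p$ is regular for every non-maximal prime $p$.

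Cellularity and acyclicity were developed for spaces by Dror Farjoun \cite{Far} and Chach\'olski \cite{Cha}. We take from them the method of testing cellularity on the fiber of an evaluation map, which is also the method of \cite{Kie}. Acyclic classes of finite complexes over a Noetherian ring were classified by Stanley \cite{Sta}.

Besides \cite{Kie}, the closest earlier results are phrased in terms of $t$-structures. Alonso, Jerem\'{\i}as and Saor\'{\i}n \cite[Theorems 3.10 and 3.11]{AJS10} show that over a Noetherian ring, bounded below complexes with finitely generated homology modules generate compactly generated $t$-structures, and they describe these by supports. This contains the acyclic version of $(*)$ for such complexes. An extension to bounded coherent complexes on Noetherian schemes is given in \cite{HLLP}. Corollary \ref{cor:compact} says precisely when the boundedness hypothesis of \cite{AJS10} can be omitted. Over an arbitrary commutative ring, Hrbek \cite{Hrb} classifies the compactly generated $t$-structures, and his results yield the acyclic version of $(*)$ for perfect complexes. The classes in Corollary \ref{cor:classification} include his, but they need not be compactly generated (see Example \ref{example:nonnoetherian}).

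The proof of Theorem \ref{theorem:main} removes one cyclic quotient of the homology at a time. This device is used in \cite[Lemmas 6.5 and 7.7]{Kie}, and for finitely presented modules by Zhao \cite[Proposition 2.1]{Zha}. In \cite{Kie} each step costs a suspension, and the loss is made up by Noetherian arguments. The new point is Lemma \ref{lemma:key}, which shows that no suspension is lost. On the unbounded side, Zhu \cite{Zhu} studies generation of half-bounded complexes with finite-dimensional support, in a setting where desuspension is allowed. Zhu also uses extension classes of increasing degrees over Nagata's ring, to obstruct representation by complexes of finitely generated modules. Our construction in Lemma \ref{lemma:infinite} is of a similar kind.

\section{Notation and Conventions}

Throughout, $R$ is a commutative ring with unit. It is Noetherian only where we say so. Grading is homological, $\Sigma$ is the suspension, $\otimes$ is the derived tensor product and $[X,Y]$ is the $R$-module of morphisms in $D(R)$. Modules are viewed as complexes in degree zero. The cone of $f$ is $C_f$ and its fiber is $\Sigma^{-1}C_f$. We usually omit the last map of an exact triangle.

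All boundedness conditions refer to homology. We write $D_{\geq k}$ for the class of complexes with $H_i=0$ for $i<k$, and similarly $D_{>k}$, $D_{\leq k}$ and $D_{<k}$. The canonical truncations form an exact triangle $\tau_{\geq k}X\ra X\ra\tau_{<k}X$. A complex is \emph{degreewise finite} if each of its homology modules is finitely generated, and \emph{finite} if it is moreover bounded. If $R$ is Noetherian, $X$ is finite and $Y$ is bounded above, then for every prime $p$
\begin{equation}\label{eq:localize}
[X,Y]_p\cong[X_p,Y_p].
\end{equation}

A \emph{hereditary torsion class} is a class of modules closed under submodules, quotients, extensions and direct sums. For a complex $X$ we let $\T_k(X)$ be the smallest hereditary torsion class containing $H_iX$ for all $i\leq k$, and we put
\[
\phi_X(k)=\bigcup_{i\leq k}\Supp H_iX .
\]
When $R$ is Noetherian, $\T_k(X)$ consists of the modules with support in $\phi_X(k)$, by Gabriel's classification \cite{Gab}.

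\section{A lifting proposition}

We will need maps from a complex to its homology. The following replaces the localization argument of \cite[Proposition 3.1]{Kie}.

\begin{proposition}\label{prop:lift}
Let $X$ be a complex, let $a\in R$, and let $\eta$ be the composite
\[
\Sigma^{-1}\tau_{<k}X\ra\tau_{\geq k}X\ra\Sigma^kH_kX .
\]
If $a\eta=0$, then some map $X\ra\Sigma^kH_kX$ induces multiplication by $a$ on $H_k$. This is the case if $X$ is bounded below and $a$ lies in the product of the ideals $\Ann H_iX$, $i<k$.
\end{proposition}

\begin{proof}
If $a\eta=0$, then $a$ times the canonical map $\tau_{\geq k}X\ra\Sigma^kH_kX$ extends over $X$. This is the first claim.

Let $W'\ra W\ra W''$ be an exact triangle, and suppose that $b'$ and $b''$ annihilate the identities of $W'$ and $W''$. Then $b''\cdot 1_W$ factors through $W'$, so $b'b''\cdot 1_W=0$. By induction, the identity of a bounded complex $W$ is annihilated by $\prod_i\Ann H_iW$. Taking $W=\tau_{<k}X$ gives the second claim.
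\end{proof}

\section{Cellular Classes}

\begin{definition}
A non-empty class in $D(R)$ is \emph{cellular} if it is closed under direct sums and contains the cone of every map between two of its objects. The smallest cellular class containing $X$ is $\C(X)$, and $Y\gg X$ means $Y\in\C(X)$.
\end{definition}

Such a class is closed under suspensions and sequential homotopy colimits. It is closed under retracts, since a retract is the homotopy colimit of the iterates of an idempotent. The relation $\gg$ is transitive. The next lemma is taken from \cite[Lemmas 4.3, 4.4 and 6.3]{Kie}. We include the argument to show that it works over any ring.

\begin{lemma}\label{lemma:basic}
Let $X$ be a complex and $I$ an ideal.
\begin{enumerate}
\item If $W\in D_{\geq0}$, then $X\otimes W\gg X$.
\item Every module annihilated by $I$ is $R/I$-cellular.
\item If some map $X\ra R/I$ is surjective on $H_0$, then $R/I\gg X$.
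\end{enumerate}
\end{lemma}

\begin{proof}
A non-negative complex of free modules is the homotopy colimit of its skeleta, and each skeleton is the cone of a map from a free module in non-negative degree to the previous skeleton. So $W\gg R$. As $X\otimes-$ preserves sums and cones, (1) follows. The same argument with a free resolution over $R/I$ gives (2). In (3), the adjoint map $X\otimes R/I\ra R/I$ in $D(R/I)$ is surjective on $H_0$, so it has a section. Thus $R/I$ is a retract of $X\otimes R/I$, and (1) applies.
\end{proof}

\begin{definition}
The \emph{trace} $\tr_k(X,Y)\subset H_kY$ is the sum of the images of $H_kf$ over all $f\in[X,Y]$. The pair $(X,Y)$ satisfies the \emph{trace condition} if for every $k$
\[
H_kY/\tr_k(X,Y)\in\T_{k-1}(X).
\]
\end{definition}

\begin{lemma}\label{lemma:trace}
Let $F$ be the fiber of the evaluation map $\oplus_{[X,Y]}X\ra Y$.
\begin{enumerate}
\item If $Y\gg X$, then the trace condition holds.
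\item If the trace condition holds, then $H_kF\in\T_k(X)$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $X$ and consider the class of all $Y$ satisfying the trace condition. It contains $X$ and is closed under sums. Its members have $H_kY\in\T_k(X)$, because the trace is a quotient of a sum of copies of $H_kX$. Let $Y_1\ra Y_2\ra Y_3$ be an exact triangle with $Y_1$ and $Y_2$ in the class. The cokernel of
\[
H_kY_2/\tr_k(X,Y_2)\ra H_kY_3/\tr_k(X,Y_3)
\]
is a subquotient of $H_{k-1}Y_1\in\T_{k-1}(X)$. Hence $Y_3$ is in the class, which is therefore cellular.

(2) Use the exact sequence $0\ra H_{k+1}Y/\tr_{k+1}(X,Y)\ra H_kF\ra\oplus H_kX$.
\end{proof}

\section{Acyclic Classes}

\begin{definition}
A cellular class is \emph{acyclic} if it contains the middle term of an exact triangle whenever it contains the two outer terms. The smallest acyclic class containing $X$ is $\A(X)$, and $Y>X$ means $Y\in\A(X)$. A complex $N$ is \emph{$X$-null} if $[\Sigma^iX,N]=0$ for all $i\geq0$.
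\end{definition}

The acyclic class generated by a set of complexes is the one generated by their sum. By \cite[Proposition 3.2]{AJS03}, $\A(X)$ is the aisle of a $t$-structure. Explicitly:

\begin{theorem}[Alonso, Jerem\'{\i}as, Souto]\label{theorem:aisle}
Every complex $Y$ lies in an exact triangle $U\ra Y\ra N$ where $U>X$ and $N$ is $X$-null. Moreover $Y>X$ if and only if $[Y,N]=0$ for all $X$-null $N$.
\end{theorem}

The complexes $Y$ with $H_kY\in\T_k(X)$ for all $k$ form an acyclic class containing $X$. Therefore
\begin{equation}\label{eq:necessary}
Y>X\quad\Longrightarrow\quad H_kY\in\T_k(X)\text{ for all }k.
\end{equation}

\begin{lemma}\label{lemma:torsion}
Let $\mathcal I$ be a set of ideals and $X=\oplus_{I\in\mathcal I}R/I$. Every module in $\T_0(X)$ is $X$-acyclic. In particular this holds for modules annihilated by a finite product of ideals from $\mathcal I$.
\end{lemma}

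\begin{proof}
Consider the modules $M$ that are the union of a continuous well-ordered chain $(M_\alpha)$, starting at $0$, in which each $M_{\alpha+1}/M_\alpha$ is annihilated by a member of $\mathcal I$. They form a hereditary torsion class containing $X$. So it is enough to show that $[M,N]=0$ for such $M$ and for $X$-null $N$. The argument is that of Eklof's lemma (cf.\ \cite[Lemma 1]{ET}).

Represent $N$ by a K-injective complex of injective modules and let $f:M\ra N$ be a chain map. We construct compatible maps $h_\alpha:M_\alpha\ra N_1$ with $dh_\alpha=f|M_\alpha$, taking unions at limit ordinals. Given $h_\alpha$, extend it to $h':M_{\alpha+1}\ra N_1$. Then $f-dh'$ defines a chain map $M_{\alpha+1}/M_\alpha\ra N$. By Lemma \ref{lemma:basic}(2) it vanishes in $D(R)$, so it equals $dh''$ for some $h'':M_{\alpha+1}/M_\alpha\ra N_1$. Put $h_{\alpha+1}=h'+h''$. The union of the $h_\alpha$ is a null-homotopy of $f$.
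\end{proof}

The passage from acyclicity to cellularity rests on the following result. It is \cite[Proposition 5.4]{Kie} and goes back to \cite{Far}. Again we give a proof valid for all rings.

\begin{proposition}\label{prop:fiber}
Let $F\ra Z\ra Y$ be an exact triangle with $F>X$ and $Z\gg X$. Then $Y\gg X$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ consist of those $F$ for which every map $\Sigma^nF\ra Z$ with $n\geq0$ and $Z\gg X$ has an $X$-cellular cone. It contains $X$ and is closed under suspension. A cone of $F_1\ra F_2$ is an extension of $\Sigma F_1$ by $F_2$. So $\mathcal D$ is acyclic once it is closed under extensions and sums, and in checking this we may take $n=0$.

Let $F_1\ra F_2\ra F_3$ be an exact triangle with $F_1,F_3\in\mathcal D$. Let $f:F_2\ra Z$ have restriction $g$ to $F_1$. The octahedral axiom gives an exact triangle $F_3\ra C_g\ra C_f$. Here $C_g\gg X$, and therefore $C_f\gg X$.

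A map $f=(f_i):\oplus F_i\ra Z$ is the composite of $\oplus f_i$ with the fold map $\oplus Z\ra Z$. The fiber $Z'$ of the fold map is a sum of copies of $Z$. The octahedral axiom gives an exact triangle $Z'\ra\oplus C_{f_i}\ra C_f$. If all $F_i\in\mathcal D$, it follows that $C_f\gg X$.
\end{proof}

\section{Cellularity and Acyclicity of Bounded Below Complexes}

In this section $R$ is an arbitrary commutative ring. Here is our first main result.

\begin{theorem}\label{theorem:main}
Let $X$ be a bounded below complex such that $H_iX$ is finitely generated for all $i\leq k$. Then:
\begin{enumerate}
\item The complexes $\tau_{>k}X$ and $\Sigma^iR/\Ann H_iX$, $i\leq k$, are $X$-acyclic.
\item The complex $\Sigma^kH_kX$ is $X$-cellular.
\end{enumerate}
\end{theorem}

We postpone the proof and first use the theorem to describe the two relations.

\begin{corollary}\label{cor:criterion}
Let $X$ be bounded below and degreewise finite, and let $Y$ be any bounded complex. Then $Y>X$ if and only if $H_kY\in\T_k(X)$ for all $k$, and $Y\gg X$ if and only if the trace condition holds.
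\end{corollary}

\begin{proof}
Both conditions are necessary, by \eqref{eq:necessary} and Lemma \ref{lemma:trace}. Theorem \ref{theorem:main}(1) and Lemma \ref{lemma:torsion} show that $\Sigma^kM>X$ for every $M\in\T_k(X)$. A bounded complex is a finite extension of its shifted homology modules, so the first condition is sufficient.

Assume the trace condition and let $F$ be as in Lemma \ref{lemma:trace}. It is bounded below. For every $m$ we have $\tau_{\leq m}F>X$ by the first part. For large $m$ the complex $\tau_{>m}F$ is a sum of copies of $\tau_{>m}X$, which is $X$-acyclic by Theorem \ref{theorem:main}(1). Hence $F>X$, and Proposition \ref{prop:fiber} gives $Y\gg X$.
\end{proof}

Next we classify the acyclic classes generated by finite complexes. For an increasing sequence $\T=(\T_k)_{k\in\Z}$ of hereditary torsion classes, let $\A_\T$ be the acyclic class generated by all $\Sigma^kR/I$ with $R/I\in\T_k$.

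\begin{corollary}\label{cor:classification}
The assignment $\T\mapsto\A_\T$ is a bijection from increasing sequences of hereditary torsion classes to acyclic classes generated by sets of finite complexes.
\end{corollary}

\begin{proof}
A hereditary torsion class is generated by its cyclic modules. So by \eqref{eq:necessary} and Lemma \ref{lemma:torsion}, a module $M$ is in $\T_k$ if and only if $\Sigma^kM\in\A_\T$. This proves injectivity.

Let $X=\oplus X_\lambda$ with each $X_\lambda$ finite, and put $\T_k=\T_k(X)$. Each $X_\lambda$ is a finite extension of its shifted homology modules, so $\A(X)\subset\A_\T$. For $i\leq k$ we have $\Sigma^kR/\Ann H_iX_\lambda>X$ by Theorem \ref{theorem:main}(1). Lemma \ref{lemma:torsion} then gives $\Sigma^kM>X$ for all $M\in\T_k$. Hence $\A_\T=\A(X)$.
\end{proof}

\begin{example}\label{example:nonnoetherian}
Let $\kappa$ be a field and $R=\kappa[t^{1/2},t^{1/4},\ldots]/(t)$. Its only prime $m$ satisfies $m=m^2\neq0$, so $\T_0(R/m)$ consists of the modules annihilated by $m$. Thus $R$ is not $R/m$-acyclic, although the two modules have the same support. The lowest homology of a non-zero perfect complex is finitely presented. It cannot be annihilated by $m$, since $m$ is not finitely generated. So $\A(R/m)$ contains no non-zero perfect complex.
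\end{example}

\begin{example}\label{example:sharp}
Let $R=\kappa[x,y]$, view $\kappa$ as $R/(x,y)$, and let $X$ be the \v{C}ech complex $R_x\oplus R_y\ra R_{xy}$ in degrees $1$ and $0$. Then $X\otimes\kappa=0$, so $Y\otimes\kappa=0$ whenever $Y>X$. But $H_1X=R$, and the triangle $\Sigma R\ra X\ra H_0X$ gives $H_0X\otimes\kappa\cong\Sigma^2\kappa$. So neither $H_0X$ nor $\Sigma H_1X$ is $X$-acyclic. For $k=0$ the hypothesis of Theorem \ref{theorem:main} fails only in degree $k$. For $k=1$ it fails only in degree $k-1$.
\end{example}

The proof of Theorem \ref{theorem:main} depends on one lemma.

\begin{lemma}\label{lemma:key}
Let $Y\ra X\ra R/I$ be an exact triangle with $Y\in D_{\geq0}$. Then both $R/I$ and $Y$ are $X$-acyclic.
\end{lemma}

\begin{proof}
Since $H_{-1}Y=0$, the map $H_0X\ra R/I$ is surjective. So $R/I\gg X$ by Lemma \ref{lemma:basic}(3), and the triangle gives $\Sigma Y\gg X$.

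Let $N$ be $X$-null and put $P=\RHom_R(Y,N)$. For $i>0$ we have $H_iP=[\Sigma^iY,N]=0$, so $P\in D_{\leq0}$. The exact sequence
\[
0=[X,N]\ra[Y,N]\ra[\Sigma^{-1}R/I,N]
\]
shows that $I$ annihilates $H_0P=[Y,N]$. These two facts and adjunction give
\[
[Y,N]\cong\Hom_R(R/I,H_0P)\cong[R/I,P]\cong[R/I\otimes Y,N].
\]
By Lemma \ref{lemma:basic}(1) we have $R/I\otimes Y\gg R/I\gg X$, so the last group is zero. Theorem \ref{theorem:aisle} now gives $Y>X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
(1) Suppose first that $X\in D_{\geq0}$ and $k=0$. Choose a filtration
\[
0=M_0\subset M_1\subset\ldots\subset M_n=H_0X,\qquad M_j/M_{j-1}\cong R/I_j .
\]
Put $X^n=X$. Given $X^j\in D_{\geq0}$ with $H_0X^j=M_j$, let $X^{j-1}$ be the fiber of the composite $X^j\ra M_j\ra R/I_j$. Then $X^{j-1}\in D_{\geq0}$, its zeroth homology is $M_{j-1}$, and $X^{j-1}\ra X^j$ is an isomorphism on homology in positive degrees. By Lemma \ref{lemma:key} and transitivity, all $X^j$ and all $R/I_j$ are $X$-acyclic. In particular $X^0\cong\tau_{>0}X$ is $X$-acyclic. Since $I_1\cdots I_n\subset\Ann H_0X$, Lemma \ref{lemma:torsion} gives $R/\Ann H_0X>X$.

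In general, apply this to a shift of $\tau_{\geq i}X$ for each $i\leq k$. We find that $\tau_{>i}X$ and $\Sigma^iR/\Ann H_iX$ are $\tau_{\geq i}X$-acyclic. Since $\tau_{\geq i}X\cong X$ for small $i$, (1) follows by induction on $i$.

(2) Let $I=\prod_{i<k}\Ann H_iX$. For each $a\in I$, Proposition \ref{prop:lift} provides a map $X\ra\Sigma^kH_kX$ inducing multiplication by $a$. Add these maps and form the exact triangle
\[
F\ra\oplus_IX\ra\Sigma^kH_kX .
\]
By Proposition \ref{prop:fiber} it suffices to prove $F>X$. The first map is an isomorphism on $H_i$ for $i\neq k,k-1$. The module $H_kF$ embeds in $\oplus_IH_kX$, and there is an exact sequence
\[
0\ra H_kX/IH_kX\ra H_{k-1}F\ra\oplus_IH_{k-1}X\ra0 .
\]
So for each $i\leq k$, the module $H_iF$ is annihilated by a finite product of ideals $\Ann H_jX$ with $j\leq i$. By (1) and Lemma \ref{lemma:torsion}, $\Sigma^iH_iF>X$. As $\tau_{\leq k}F$ is bounded, it is $X$-acyclic. Finally $\tau_{>k}F\cong\oplus_I\tau_{>k}X$ is $X$-acyclic by (1). Hence $F>X$.
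\end{proof}

\section{Acyclicity of Unbounded Complexes}

From here on $R$ is Noetherian. For an increasing function $\phi$ from $\Z$ to the specialization closed subsets of $\Spec R$, put
\[
\A_\phi=\{Y\in D(R)\mid \Supp H_kY\subset\phi(k)\text{ for all }k\}.
\]
We use the following result, \cite[Theorem 3.11]{AJS10}.

\begin{theorem}[Alonso, Jerem\'{\i}as, Saor\'{\i}n]\label{theorem:AJS}
The class $\A_\phi$ is the acyclic class generated by the complexes $\Sigma^kR/p$ with $k\in\Z$ and $p\in\phi(k)$. The classes of this form are exactly the acyclic classes generated by sets of perfect complexes.
\end{theorem}

Our second main result decides when $\A(X)$ is of this form for all degreewise finite $X$.

\begin{theorem}\label{theorem:acyclic}
For a Noetherian ring $R$ the following are equivalent:
\begin{enumerate}
\item The Krull dimension of $R$ is finite.
\item $\A(X)=\A_{\phi_X}$ for every degreewise finite complex $X$.
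\item $\Sigma^kH_kX>X$ for every degreewise finite complex $X$ and every $k$.
\end{enumerate}
\end{theorem}

We record two consequences before giving the proof.

\begin{corollary}\label{cor:compact}
A Noetherian ring $R$ has finite Krull dimension if and only if every $t$-structure on $D(R)$ generated by a set of degreewise finite complexes is compactly generated.
\end{corollary}

\begin{proof}
If the dimension is finite, Theorems \ref{theorem:acyclic} and \ref{theorem:AJS} allow us to replace each generator by a set of perfect complexes. Conversely, if $\A(X)$ is compactly generated then it equals some $\A_\phi$, and so it contains every $\Sigma^kH_kX$.
\end{proof}

\begin{corollary}\label{cor:criterion2}
Suppose that $\dim R<\infty$. Let $X$ be degreewise finite and let $Y$ be any complex. Then $Y\gg X$ if and only if for every $k$
\[
\Supp\big(H_kY/\tr_k(X,Y)\big)\subset\phi_X(k-1).
\]
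\end{corollary}

\begin{proof}
This is the trace condition, so it is necessary. If it holds, the fiber $F$ of Lemma \ref{lemma:trace} lies in $\A_{\phi_X}=\A(X)$, and Proposition \ref{prop:fiber} applies.
\end{proof}

The proof of the theorem uses local cohomology. For a specialization closed set $Z$, the complex $\mathrm{R}\Gamma_ZY$ has homology supported in $Z$. Every map to $Y$ from a complex with homology supported in $Z$ factors through $\mathrm{R}\Gamma_ZY\ra Y$ (see \cite[\S1]{AJS10}). For a module $M$, the homology $H_{-n}\mathrm{R}\Gamma_ZM$ is the colimit of the modules $H^n_J(M)$ with $V(J)\subset Z$. We also need Grothendieck's theorems \cite[6.1.2 and 6.1.4]{BS}: $H^n_J(M)=0$ for $n>\dim\Supp M$, and $H^{\dim M}_m(M)\neq0$ for a non-zero finitely generated module $M$ over a local ring with maximal ideal $m$.

\begin{lemma}\label{lemma:finite}
Suppose that $d=\dim R<\infty$. If $X$ is degreewise finite and $p\in\Supp H_kX$, then $\Sigma^kR/p>X$.
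\end{lemma}

\begin{proof}
By Noetherian induction we may assume the statement, for all $X$ and $k$, at every prime strictly containing $p$. Put $S=R/p$ and let $\kappa$ be its field of fractions.

Let $K$ be the Koszul complex on generators of $p$. For $x\in p$, the module $H_kX/xH_kX$ embeds in the $k$th homology of the cone of $x:X\ra X$. Repeated use of Nakayama's lemma gives
\begin{equation}\label{eq:koszul}
p\in\Supp H_kX\quad\Longrightarrow\quad p\in\Supp H_k(X\otimes K).
\end{equation}
The complex $X\otimes K$ is degreewise finite and $X$-cellular. Replacing $X$ by it, we may assume that $p$ annihilates every $H_iX$. The sets $\psi(i)=\phi_X(i)\setminus\{p\}$ are then specialization closed and consist of primes strictly containing $p$. The induction hypothesis and Theorem \ref{theorem:AJS} give $\A_\psi\subset\A(X)$.

\emph{Case 1: $p\in\phi_X(i)$ for all $i$.} Then $\psi(i)=V(p)\setminus\{p\}$ for all $i$, so $\Sigma^{k-1}(\kappa/S)>X$. The complex $K_p$ is a finite extension of complexes $\Sigma^j\kappa$ with $j\geq0$. If $X\otimes\kappa$ were in $D_{>k}$, the same would hold for $X\otimes K_p$, contrary to \eqref{eq:koszul}. Since $X\otimes\kappa$ is a sum of shifts of $\kappa$, it has a summand $\Sigma^j\kappa$ with $j\leq k$. Thus $\Sigma^k\kappa\gg X$. The triangle $\Sigma^{k-1}(\kappa/S)\ra\Sigma^kS\ra\Sigma^k\kappa$ settles this case.

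\emph{Case 2: there is a least $i$ with $p\in\phi_X(i)$.} After a shift this $i$ is $0$. Then $k\geq0$ and it is enough to prove $S>X$.

We have $\tau_{<0}X\in\A_\psi$, so the cone $\Sigma\tau_{\geq0}X$ of $X\ra\tau_{<0}X$ is $X$-acyclic. Since $\Ann H_0X=p$, Theorem \ref{theorem:main}(1) gives $\Sigma S>X$. Define $\chi(i)=\psi(i)$ for $i\leq0$ and $\chi(i)=V(p)$ for $i>0$. By Lemma \ref{lemma:basic}(2) and Theorem \ref{theorem:AJS},
\[
\A_\chi\subset\A(X).
\]

Put $Z=\phi_X(-d-1)$ and $G=\mathrm{R}\Gamma_ZS$, and form the exact triangle $G\ra S\ra L$. The homology of $G$ is supported in $Z$ and lies in degrees $-d,\ldots,0$. As $p\notin Z$, we get $G\in\A_\chi$ and $G_p=0$. It remains to prove $L>X$.

The $S$-module $H_0X$ is finitely generated of positive rank, so there is a non-zero map $g:H_0X\ra S$. None of the ideals $\Ann H_iX$ with $i<0$ is contained in $p$. Hence Proposition \ref{prop:lift} gives $a\notin p$ and a map $h:\tau_{\geq-d}X\ra S$ with $H_0h=ag$. The composite
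\[
\Sigma^{-1}\tau_{<-d}X\ra\tau_{\geq-d}X\xrightarrow{\ h\ }S
\]
factors through $G$, since its source has homology supported in $Z$. Therefore $\tau_{\geq-d}X\ra S\ra L$ extends to a map $X\ra L$. Let $C$ be its cone.

We check that $C\in\A_\chi$. All its homology is supported in $V(p)$, which takes care of positive degrees. At $p$ the map $X\ra L$ is isomorphic to $h_p$, whose source is in $D_{\geq0}$ and which maps $H_0$ onto $\kappa$. So $(H_0C)_p=0$ and $\Supp H_0C\subset V(p)\setminus\{p\}=\chi(0)$. For $i<0$ there is an exact sequence $H_iL\ra H_iC\ra H_{i-1}X$ with $H_iL\cong H_{i-1}G$, and both outer terms are supported in $\chi(i)$.

Thus $C>X$, and the triangle $X\ra L\ra C$ gives $L>X$.
\end{proof}

\begin{lemma}\label{lemma:infinite}
If $\dim R=\infty$, then there is a degreewise finite $X\in D_{\leq0}$ such that $H_0X$ is not $X$-acyclic.
\end{lemma}

\begin{proof}
Since $R$ has finitely many minimal primes, there are primes $p$ with $\dim R/p=\infty$. Choose one that is maximal with this property and put $S=R/p$. Then $\dim S/cS<\infty$ for every $c\notin p$. Define
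\[
\psi(i)=\{q\supsetneq p\mid\hgt(q/p)>-i\}.
\]
By Theorems \ref{theorem:aisle} and \ref{theorem:AJS} there is an exact triangle
\[
U\ra S\xrightarrow{\ v\ }N
\]
with $U\in\A_\psi$ and $[Y,N]=0$ for all $Y\in\A_\psi$. Since $U_p=0$, the map $v_p$ is an isomorphism, and $v\neq0$. We will construct $X$ so that $H_0X=S$ and $N$ is $X$-null. This proves the lemma.

We first show that $U\in D_{<0}$. The composite $\tau_{\geq0}U\ra U\ra S$ is zero, because $(H_0U)_p=0$ and $S$ embeds in $S_p$. So $\tau_{\geq0}U\ra U$ factors through $\Sigma^{-1}N$. As $\Sigma\tau_{\geq0}U\in\A_\psi$, this map is zero, which forces $\tau_{\geq0}U=0$. It follows that $N\in D_{\leq0}$. By \eqref{eq:localize}, the module $[S,N]_p$ is generated by $v$.

For a prime $q\supsetneq p$ with $n=\hgt(q/p)$, let $\Phi_q(Y)=H^n_{qR_q}(Y_q)$. We claim that $\Phi_q(U)=0$. A prime $r\subset q$ in the support of $H_{-i}U$ has $\hgt(r/p)>i$, and therefore $\hgt(q/r)<n-i$. Hence $H^{n-i}_{qR_q}((H_{-i}U)_q)=0$ for all $i$. Since $U$ is bounded above, the hypercohomology spectral sequence converges and proves the claim. Thus $\Phi_q(v)$ is injective.

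On the other hand $\Phi_q(S)\neq0$, and this module is the localization at $q$ of the colimit of the modules $\Ext^n_R(R/q^t,S)$. A class with non-zero image in $\Phi_q(S)$ is a map $\eta:\Sigma^{-n}R/q^t\ra S$ with $\Phi_q(\eta)\neq0$. Then $\Phi_q(v\eta)$ is a non-zero map of $R_q$-modules, so
\begin{equation}\label{eq:ann}
cv\eta=0\quad\Longrightarrow\quad c\in q .
\end{equation}

Choose primes $q_j\supset p$ whose heights $n_j=\hgt(q_j/p)$ satisfy $2\leq n_1<n_2<\ldots$, and choose maps $\eta_j:T_j=\Sigma^{-n_j}R/q_j^{t_j}\ra S$ as above. Define $X$ by the exact triangle
\[
\oplus_jT_j\xrightarrow{(\eta_j)}S\ra X .
\]
It is degreewise finite, lies in $D_{\leq0}$, and has $H_0X=S$. Each $\Sigma T_j$ is in $\A_\psi$, and $N\in D_{\leq0}$. Hence $[\Sigma^iX,N]=0$ for $i>0$, and
\[
[X,N]\cong\{u\in[S,N]\mid u\eta_j=0\text{ for all }j\}.
\]
Take such a $u$ and write $bu=cv$ with $b\notin p$. By \eqref{eq:ann}, $c$ lies in every $q_j$. So $\dim S/cS\geq n_j-1$ for all $j$, which forces $c\in p$. Then $bu=cv=0$, and $u$ factors through the cone $S/bS$ of $b:S\ra S$. Since $S/bS\in\A_\psi$, we conclude that $u=0$. Hence $N$ is $X$-null.
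\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:acyclic}]
We always have $\A(X)\subset\A_{\phi_X}$. Under (1), the opposite inclusion follows from Lemma \ref{lemma:finite} and Theorem \ref{theorem:AJS}. Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{lemma:infinite}.
\end{proof}

\section{Cellularity of Unbounded Complexes}

Finite dimension does not suffice for cellularity, since an unbounded complex may have too few maps to its homology.

\begin{example}
Let $\kappa$ be a field, $R=\kappa[[t]][\epsilon]/(\epsilon^2)$ and $S=R/(\epsilon)$. We have $\Ext^n_R(S,S)\cong S$ for all $n\geq0$, and so $\Ext^{n+1}_R(S/t^nS,S)\cong S/t^nS$. Generators of these modules define a map $\eta:\oplus_{n\geq1}\Sigma^{-n-1}S/t^nS\ra S$ whose annihilator is $(\epsilon)$. Its cone $X$ has $H_0X=S$ and $H_{-n}X=S/t^nS$ for $n\geq1$. A map $X\ra S$ restricts on $S$ to a scalar that annihilates $\eta$, so $\tr_0(X,S)=0$. By Lemma \ref{lemma:trace}, $H_0X$ is not $X$-cellular. It is $X$-acyclic by Theorem \ref{theorem:acyclic}.
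\end{example}

Our last main result identifies the obstruction in general. The zero ring counts as Artinian.

\begin{theorem}\label{theorem:cellular}
For a Noetherian ring $R$ the following are equivalent:
\begin{enumerate}
\item $\Sigma^kH_kX\gg X$ for every degreewise finite complex $X$ and every $k$.
\item For every finitely generated module $M$ there are $n\geq1$ and an ideal $I$ such that $R/I$ is Artinian and $I\cdot\Ext^n_R(L,M)=0$ for all finitely generated modules $L$.
\end{enumerate}
They imply:
\begin{enumerate}
\item[(3)] $\dim R<\infty$, and $R_p$ is regular for every non-maximal prime $p$.
\end{enumerate}
If $R$ has a dualizing complex, then all three conditions are equivalent.
\end{theorem}

Finitely generated algebras over a field or over $\Z$, and complete Noetherian local rings, have dualizing complexes and finite dimension (see \cite[V.10]{Har}). So we obtain:

\begin{corollary}
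Let $R$ be a finitely generated algebra over a field or over $\Z$, or a complete Noetherian local ring. Then $\Sigma^kH_kX\gg X$ for all degreewise finite $X$ and all $k$ if and only if every singular point of $\Spec R$ is closed.
\end{corollary}

For a finitely generated module $M$ and $n\geq1$, let $E_n(M)$ be the ideal of elements that annihilate $\Ext^n_R(L,M)$ for all finitely generated $L$. This is a one-variable form of the cohomology annihilator of Iyengar and Takahashi \cite{IT}. Replacing $L$ by a syzygy shows that $E_n(M)\subset E_{n+1}(M)$. So the union $E(M)$ of these ideals equals $E_n(M)$ for large $n$. Condition (2) says that no $E(M)$ is contained in a non-maximal prime. The next two lemmas relate this to maps out of unbounded complexes.

\begin{lemma}\label{lemma:torsionmaps}
Let $M$ be finitely generated with $R/E(M)$ Artinian, and let $p$ be a prime. If $T$ is degreewise finite and bounded above and $T_p=0$, then $[T,M]_p=0$.
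\end{lemma}

\begin{proof}
Write $I=E(M)=E_n(M)$. Some $s\notin p$ annihilates every $R/I$-module that vanishes at $p$. Indeed, if $I\not\subset p$ we take $s\in I\setminus p$. Otherwise $(R/I)_p$ is a direct factor of the Artinian ring $R/I$, and we lift the corresponding idempotent.

Let $W\in D_{\leq-n}$ be finite with $W_p=0$. Represent it by a bounded below complex $P$ of finitely generated free modules. The part of $P$ in degrees $\geq-n$ resolves the cokernel $L$ of $P_{-n+1}\ra P_{-n}$. As $n\geq1$, we get $[W,M]\cong\Ext^n_R(L,M)$. This module is annihilated by $I$ and vanishes at $p$ by \eqref{eq:localize}. So it is annihilated by $s$.

The complex $T'=\tau_{<-n}T$ is the homotopy colimit of the finite complexes $W_l=\tau_{\geq-l}T'$. The previous paragraph applies to $W_l$ and to $\Sigma W_l$. By the Milnor sequence
\[
0\ra{\lim}^1[\Sigma W_l,M]\ra[T',M]\ra\lim\,[W_l,M]\ra0,
\]
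$s^2$ annihilates $[T',M]$. Finally $\tau_{\geq-n}T$ is finite, so $[\tau_{\geq-n}T,M]_p=0$ by \eqref{eq:localize}. The truncation triangle of $T$ completes the proof.
\end{proof}

For the converse we use a theorem of Bass \cite{Bas}: in a commutative Noetherian ring, every strictly descending well-ordered chain of ideals is countable.

\begin{lemma}\label{lemma:uniform}
Let $M$ be finitely generated and let $p$ be a non-maximal prime. Suppose that $[T,M]_p=0$ for every degreewise finite $T\in D_{\leq-2}$ with $T_p=0$. Then $E(M)\not\subset p$.
\end{lemma}

\begin{proof}
By a \emph{test sequence} we mean a sequence $\sigma=(\eta_n:T_n\ra M)_{n\geq2}$ in which $T_n\in D_{\leq-n}$ is finite and $(T_n)_p=0$. To it we attach the ideal
\[
J(\sigma)=\{a\in R\mid a\eta_n=0\text{ for all but finitely many }n\}.
\]
The hypothesis applies to $\oplus_nT_n$, so $J(\sigma)\not\subset p$.

Given test sequences $\sigma_1,\sigma_2,\ldots$, let the $n$th term of $\sigma$ be the map on the direct sum whose components are the $n$th terms of $\sigma_1,\ldots,\sigma_n$. Then $\sigma$ is a test sequence and $J(\sigma)\subset\bigcap_iJ(\sigma_i)$. So every countable set of these ideals has a lower bound among them. If none of them were the smallest, every countable set would have a strict lower bound, and transfinite recursion would produce an uncountable strictly descending well-ordered chain. By Bass's theorem there is therefore a smallest one. Hence some $a\notin p$ belongs to all $J(\sigma)$.

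Suppose that $a\notin E(M)$, and fix $n\geq2$. There are a finitely generated module $L$ and a map $\xi:\Sigma^{-n}L\ra M$ with $a\xi\neq0$. Choose a maximal ideal $m$ containing the annihilator of $a\xi$. Since $p$ is not maximal, there is an $x\in m\setminus p$. Krull's intersection theorem over $R_m$ gives $t\geq1$ with $a\xi\notin x^t\Ext^n_R(L,M)$. Let $T_n$ be the fiber of $x^t:\Sigma^{-n}L\ra\Sigma^{-n}L$, and let $\eta_n$ be the image of $\xi$ under the second map of the exact sequence
\[
\Ext^n_R(L,M)\xrightarrow{\ x^t\ }\Ext^n_R(L,M)\ra[T_n,M].
\]
Then $a\eta_n\neq0$. Doing this for every $n$ gives a test sequence $\sigma$ with $a\notin J(\sigma)$, a contradiction. So $a\in E(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cellular}]
(2)$\Rightarrow$(3). Let $p$ be a non-maximal prime with residue field $\kappa$. Localizing (2) with $L=M=R/p$ shows that $\Ext^j_{R_p}(\kappa,\kappa)=0$ for large $j$. So $R_p$ is regular. Choose $n$ with $E(R)=E_n(R)$. Then $\Ext^j_{R_p}(\kappa,R_p)=0$ for $j\geq n$, whereas this module is non-zero for $j=\hgt p$. Thus all non-maximal primes have height less than $n$, and $\dim R\leq n$.

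(2)$\Rightarrow$(1). We may take $k=0$. Put $M=H_0X$. Since $\dim R<\infty$, Corollary \ref{cor:criterion2} reduces us to showing that $M/\tr_0(X,M)$ vanishes at each prime $p\notin\phi_X(-1)$. For such $p$, Lemma \ref{lemma:torsionmaps} applies to $T=\Sigma^{-1}\tau_{<0}X$. So the map $\eta$ of Proposition \ref{prop:lift} is annihilated by some $a\notin p$, and that proposition gives $aM\subset\tr_0(X,M)$.

(1)$\Rightarrow$(2). Let $p$ be a non-maximal prime. We must show that $E(M)\not\subset p$. If $M$ is an extension of $M''$ by $M'$, then $E(M')E(M'')\subset E(M)$, so we may assume that $M$ is cyclic. Since $\Ann M\subset E(M)$, we may also assume that $M_p\neq0$.

We verify the hypothesis of Lemma \ref{lemma:uniform}. Let $T$ be as in that lemma, let $\eta:T\ra M$ be a map, and let $X$ be its cone. Then $X$ is degreewise finite, $M\ra X$ is an isomorphism on $H_0$, and $p\notin\phi_X(-1)$. By (1) and Lemma \ref{lemma:trace}, $\tr_0(X,M)_p=M_p$. Since $M$ is cyclic, any composite $M\ra X\ra M$ is multiplication by a scalar, and this scalar annihilates $\eta$. So $\tr_0(X,M)\subset\Ann(\eta)M$. Nakayama's lemma gives $\Ann(\eta)\not\subset p$, as required.

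(3)$\Rightarrow$(2), when $R$ has a dualizing complex $D$. Let $M$ be finitely generated and let $p$ be a non-maximal prime. As $R_p$ is regular, $D_p$ is a shift of $R_p$ (see \cite[V.3]{Har}), and $M_p$ has a finite free resolution. Clearing denominators in this resolution and shifting, we find a bounded complex $P$ of finitely generated free $R$-modules with $(P\otimes D)_p\cong M_p$. By \eqref{eq:localize} there are maps
\[
M\ra P\otimes D\ra M
\]
whose composite is multiplication by some $a\notin p$. The complex $P\otimes D$ has finite injective dimension. So there is an $n\geq1$ with $[L,\Sigma^n(P\otimes D)]=0$ for all modules $L$. Hence $a\in E_n(M)$, and $E(M)\not\subset p$.
\end{proof}

\begin{thebibliography}{HLLP26}

\bibitem[AJS03]{AJS03}
L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez, and M.~J. Souto Salorio, \emph{Construction of $t$-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. \textbf{355} (2003), no.~6, 2523--2543.

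\bibitem[AJS10]{AJS10}
L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez, and M.~Saor\'{\i}n, \emph{Compactly generated $t$-structures on the derived category of a Noetherian ring}, J. Algebra \textbf{324} (2010), no.~3, 313--346.

\bibitem[Bas71]{Bas}
H.~Bass, \emph{Descending chains and the Krull ordinal of commutative Noetherian rings}, J. Pure Appl. Algebra \textbf{1} (1971), 347--360.

\bibitem[BS98]{BS}
M.~P. Brodmann and R.~Y. Sharp, \emph{Local cohomology: an algebraic introduction with geometric applications}, Cambridge Studies in Advanced Mathematics, vol.~60, Cambridge University Press, 1998.

\bibitem[Cha96]{Cha}
W.~Chach\'olski, \emph{On the functors $CW_A$ and $P_A$}, Duke Math. J. \textbf{84} (1996), no.~3, 599--631.

\bibitem[ET01]{ET}
P.~C. Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem[Far96]{Far}
E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Mathematics, vol.~1622, Springer-Verlag, 1996.

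\bibitem[Gab62]{Gab}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[Har66]{Har}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics, vol.~20, Springer-Verlag, 1966.

\bibitem[HLLP26]{HLLP}
M.~Hrbek, P.~Lank, G.~Le Gros, and S.~Pavon, \emph{Proxy smallness meets $t$-structures}, arXiv:2605.26057.

\bibitem[Hrb20]{Hrb}
M.~Hrbek, \emph{Compactly generated t-structures in the derived category of a commutative ring}, Math. Z. \textbf{295} (2020), 47--72.

\bibitem[IT16]{IT}
S.~B. Iyengar and R.~Takahashi, \emph{Annihilation of cohomology and strong generation of module categories}, Int. Math. Res. Not. (2016), no.~2, 499--535.

\bibitem[Kie08]{Kie}
J.~Kiessling, \emph{Properties of cellular classes of chain complexes}, arXiv:0802.0108.

\bibitem[Sta10]{Sta}
D.~Stanley, \emph{Invariants of $t$-structures and classification of nullity classes}, Adv. Math. \textbf{224} (2010), 2662--2689.

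\bibitem[Zha26]{Zha}
T.~Zhao, \emph{Wide subcategories over commutative coherent rings}, arXiv:2609.33249.

\bibitem[Zhu26]{Zhu}
L.~Zhu, \emph{A relative telescope-type conjecture: support and generation in half-bounded derived categories}, arXiv:2611.04690.

\end{thebibliography}

\end{document}
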